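\documentclass{article}

\title{Infinite Circuits with Counting Gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[letterpaper, total={5.5in, 8in}]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AC}{\mathsf{AC}^0}
\newcommand{\MOD}{\mathrm{MOD}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\res}{{\restriction}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\maketitle

\begin{abstract}

We prove lower bounds for infinite circuits equipped with non-Borel gates. For every $m$, there is an infinite $\MOD_m$ gate with which no countable circuit, of any ordinal depth, can count modulo a prime not dividing $m$. This is the infinite version of the conjecture that $\MOD_q \notin \AC[m]$. It comes from a classification of all gates specified by Borel constraints over a finite template: such gates can count modulo a prime $q$ exactly when the template has no cyclic polymorphism of arity $q$. In particular, the boundary in the CSP dichotomy theorem is visible in infinite circuits. We also determine when the product gate of one finite group simulates that of another, and we separate counting modulo different primes over $\mathsf{ZF}+\mathsf{DC}$.

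\end{abstract}

\tableofcontents

\section{Introduction}

Countable well-founded circuits compute exactly the Borel subsets of $2^\NN$, and their theory runs parallel to that of $\AC$. Sipser \cite{sipser1983, sipser1984} proposed using this parallel as a guide, by solving the infinite version of a circuit problem before the finite one. The parity lower bound \cite{fss} and the depth hierarchy theorem \cite{sipser1983} both have infinite counterparts, and Leach \cite{leach} recently derived the two counterparts from a single restriction lemma that works at every countable depth.

The next step in the finite theory is to add counting gates. Razborov \cite{razborov} and Smolensky \cite{smolensky} showed that, when $m$ is a prime power and $q$ is a prime not dividing $m$, polynomial-size circuits of constant depth with $\MOD_m$ gates cannot count modulo $q$. The same is conjectured for all $m$, but to our knowledge this is open already for $m = 6$. We prove the infinite version for every $m$.

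A \emph{$\MOD_m$ function} is a map $\chi \colon 2^\NN \rightarrow \ZZ_m$ whose value increases by $1$ whenever a single input bit is changed from $0$ to $1$. For $m=2$, these are the infinite parity functions. A circuit \emph{with $\chi$-gates} may apply $\chi$ to any sequence of previously computed bits, and these applications may be nested to any countable ordinal depth.

\begin{theorem}
\label{counting}

For every $m \geq 2$, there is a $\MOD_m$ function $\chi$ such that no circuit with $\chi$-gates computes a $\MOD_q$ function for any prime $q$ not dividing $m$.

\end{theorem}

A $\MOD_m$ function is a solution to a Borel system of constraints, with one variable for each point of $2^\NN$. Our main result treats all such systems at once. Fix a finite relational structure $D$, called a \emph{template}. We say that \emph{gates over $D$ can count modulo $q$} if there are a satisfiable Borel system of constraints over $D$ and a circuit that computes a $\MOD_q$ function no matter which solution is used as the gate (see Section~\ref{sec:definitions} for complete definitions).

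\begin{theorem}
\label{main}

Let $D$ be a template and let $q$ be a prime. Then gates over $D$ can count modulo $q$ if and only if $D$ has no cyclic polymorphism of arity $q$.

\end{theorem}

Cyclic polymorphisms also govern the complexity of the finite constraint satisfaction problem $\CSP(D)$. Combining Theorem~\ref{main} with the finite theory gives the following:

\begin{corollary}
\label{dichotomy}

For every template $D$, one of the following holds:
\begin{enumerate}
    \item $\CSP(D)$ is in $\mathsf{P}$, and gates over $D$ cannot count modulo any prime $q > |D|$.
    \item $\CSP(D)$ is $\mathsf{NP}$-complete, and gates over $D$ can count modulo every prime.
\end{enumerate}

\end{corollary}

The usual lower bound methods for infinite circuits rely on every gate computing a Borel function, which fails here. Choosing the gate at random does not work either, as the following example shows. For $j \in \ZZ_3$, let $u_j(x)$ be the string whose bits in positions $2k$ and $2k+1$ both record whether $x_0 + \dots + x_{k-1} \equiv j \pmod 3$. If $\chi$ is a parity function, then changing a bit of $x$ from $0$ to $1$ rotates the triple
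\begin{equation*}
    \big(\chi(u_0(x)),\ \chi(u_1(x)),\ \chi(u_2(x))\big) \text{.}
\end{equation*}
Unless the three bits are equal, their position therefore counts modulo $3$. So the gate must be chosen to respect a symmetry which is not visible in any one query, and it must do so at every level of a transfinite computation.

Our main tool, the \emph{symmetrization lemma}, makes such a choice. We regard the input as a random point of a measure-preserving system, and we repeatedly enlarge the system by recording partial information about the gate. The information is always constant along orbits, and it is chosen so that the enlarged system still cannot count modulo $q$. The absorption theorem of universal algebra shows that one of three kinds of enlargement is always available.

The closest earlier work is due to K\'atay, T\'oth, and Vidny\'anszky \cite{ktv}. Following Rorabaugh, Tardif, and Wehlau \cite{rtw}, they study compactness for $\CSP(D)$ as a choice principle, and they show that it is weaker than the ultrafilter lemma exactly when $D$ has a cyclic polymorphism. Their idea of averaging a solution over a finite cyclic orbit is behind the first of our three cases. Their theorem concerns arbitrary instances in choiceless models. Ours concerns Borel instances on the reals, where the symmetry group is infinite and variables may have infinite orbits. Thornton \cite{thornton} applied polymorphisms to a different question about Borel instances, namely the existence of Borel solutions. Parity functions were studied as a fragment of choice in \cite{glr}, and $\MOD_m$ functions appear under the name \emph{chameleons} in \cite{chameleons}. Our alternation of finite and weakly mixing extensions is modeled on the structure theory of Furstenberg \cite{furstenberg} and Zimmer \cite{zimmer}.

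\subsection{Outline of the paper}

Section~\ref{sec:definitions} defines circuits, gate types, and the algebraic and measure-theoretic objects we use. In Section~\ref{sec:symmetrization}, we prove the symmetrization lemma and deduce the lower bound in Theorem~\ref{main}. Section~\ref{sec:consequences} contains the proofs of Theorem~\ref{counting} and Corollary~\ref{dichotomy}, along with a model of $\mathsf{ZF}+\mathsf{DC}$ in which one can count modulo $m$ but not modulo any other prime. Section~\ref{sec:sharpness} proves the remaining direction of Theorem~\ref{main}, classifies the product gates of finite groups, and discusses the limits of the analogy with finite circuits.

\section{Circuits, constraints, and symmetry}
\label{sec:definitions}

We work in $\mathsf{ZFC}$ and refer to \cite{kechris} for standard descriptive set theory.

\subsection{Circuits and gate types}

\begin{definition}

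Let $D$ be a finite set. A \emph{circuit} is a countable directed graph, well-founded under the child relation, whose vertices are of the following kinds:
\begin{itemize}
    \item \emph{Input gates}, labeled by $0$, $1$, or a variable $x_i$.
    \item $\neg$-gates with one child, and $\wedge$- and $\vee$-gates with countably many children.
    \item \emph{Oracle gates}, each with a label $d \in D$ and a sequence $G_0, G_1, \dots$ of children.
\end{itemize}
Given $\chi \colon 2^\NN \rightarrow D$ and an input $x \in 2^\NN$, the gates are evaluated by recursion. An oracle gate makes the \emph{query} $y = G_0(x)G_1(x)\cdots \in 2^\NN$ and evaluates to $1$ exactly when $\chi(y) = d$. Finitely many gates are designated as outputs, and their values are read as an element of a fixed finite set. We write $C^\chi$ for the function computed by $C$ with $\chi$-gates.

\end{definition}

Circuits without oracle gates compute exactly the Borel functions (see \cite{leach}), so we freely apply Borel maps to queries and code other standard Borel spaces into $2^\NN$.

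\begin{definition}

A \emph{template} is a finite set $D$ with finitely many relations, one of which is equality. A \emph{Borel instance} $I$ over $D$ consists of a Borel set $I_R \subseteq (2^\NN)^k$ for each $k$-ary relation $R$ of $D$. A \emph{solution} is a map $\chi \colon 2^\NN \rightarrow D$ sending every tuple of $I_R$ into $R$, for each $R$. A \emph{gate type} is a Borel instance that has a solution. A \emph{partial solution} is the restriction of a solution to a countable set.

\end{definition}

\begin{definition}

\emph{Gates over $D$ can count modulo $q$} if there are a gate type $I$ over $D$ and a circuit $C$ such that $C^\chi$ is a $\MOD_q$ function for every solution $\chi$ of $I$.

\end{definition}

\begin{remark}
\label{analytic}

The solutions form a compact subset of $D^{2^\NN}$. Hence a function on a countable set is a partial solution if and only if all of its finite restrictions are. Also, a finite assignment fails to be a partial solution exactly when it contradicts some finite set of constraints. This condition is analytic, and so it is universally measurable.

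\end{remark}

\subsection{Cyclic operations}

\begin{definition}

A \emph{polymorphism} of $D$ is a map $c \colon D^q \rightarrow D$ which, applied coordinatewise, preserves every relation of $D$. It is \emph{cyclic} if $q \geq 2$ and $c(a_1, a_2, \dots, a_q) = c(a_2, \dots, a_q, a_1)$ always holds, and it is \emph{idempotent} if $c(a, \dots, a) = a$ always holds.

\end{definition}

\begin{remark}
\label{examples}

The $\MOD_m$ functions are the solutions of a gate type over $\ZZ_m$ with the relation $b = a+1$. If $q \nmid m$ is prime, then $q^{-1}(a_1 + \dots + a_q)$ is an idempotent cyclic polymorphism. It also preserves all linear equations modulo $m$. So Theorem~\ref{main} applies to stronger gates as well, such as the homomorphisms $\ZZ_m^\NN \rightarrow \ZZ_m$ that extend the sum of a finitely supported sequence.

\end{remark}

\begin{remark}
\label{core}

For lower bounds, we may assume that cyclic polymorphisms are idempotent. Indeed, let $r$ be a unary polymorphism of $D$ whose image $D'$ is as small as possible, and give $D'$ the induced relations. Composing solutions with $r$ shows that every gate type over $D$ has solutions with values in $D'$. If $c$ is a cyclic polymorphism of $D$, then $e(a) = r(c(a, \dots, a))$ permutes $D'$ by minimality. Since $e^{-1}$ is a power of $e$, the map $e^{-1} \circ r \circ c$ is an idempotent cyclic polymorphism of $D'$.

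\end{remark}

For the rest of this section and all of Section~\ref{sec:symmetrization}, we fix a prime $q$ and an idempotent cyclic operation $c \colon D^q \rightarrow D$. An \emph{algebra} is a set with one $q$-ary operation, obtained from $(D,c)$ by taking powers, subalgebras, and quotients. A \emph{term} is an expression built from variables using $c$. Identities between terms that hold in $D$ hold in every algebra. By idempotency, every class of a congruence is a subalgebra.

\begin{lemma}
\label{symmetric-terms}

If $P$ is a $q$-group of permutations of $\{1, \dots, N\}$, then some $N$-ary term defines an operation that is invariant under permuting its arguments by $P$.

\end{lemma}

\begin{proof}

If $P$ is trivial, take a single variable. Otherwise, let $P'$ be a normal subgroup of index $q$, let $t$ be invariant under $P'$ by induction, and choose $g \in P \setminus P'$. Each $g^it$ is invariant under $P'$, and $g^qt = t$. Hence $c(t, gt, \dots, g^{q-1}t)$ is invariant under both $P'$ and $g$.
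\end{proof}

\begin{definition}

Let $t$ be a ternary term. A subalgebra $B$ of an algebra $A$ is \emph{$t$-absorbing} if $t(a_1,a_2,a_3) \in B$ whenever at least two of $a_1, a_2, a_3 \in A$ lie in $B$.

\end{definition}

Images and preimages of $t$-absorbing subalgebras under surjective homomorphisms are $t$-absorbing. We need one substantial result from universal algebra. It is due to Barto and Kozik \cite{bartokozik}, and the fact that a ternary term suffices is due to Zhuk \cite{zhuk2020, zhuk2021}; see also \cite{minimaltaylor, brady}. It holds for all finite idempotent Taylor algebras, and an idempotent cyclic operation is a Taylor operation.

\begin{theorem}[Absorption theorem]
\label{absorption}

Let $A$ and $B$ be finite algebras, and let $R \subsetneq A \times B$ be a subalgebra which projects onto both factors and is connected as a bipartite graph. Then $A$ or $B$ has a nonempty proper subalgebra that is $t$-absorbing for some ternary term $t$.

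\end{theorem}

\subsection{Good systems}

Let $\Gamma = \bigoplus_{\NN} \ZZ_q$, let $\sigma \colon \Gamma \rightarrow \ZZ_q$ be the sum of the coordinates, and let $\Gamma_0 = \ker \sigma$. Write $H_k$ for the finite subgroup of $\Gamma$ supported on the first $k$ coordinates. The \emph{base system} is $\ZZ_q^\NN$ with its uniform product measure, on which $\Gamma$ acts by translation.

\begin{definition}

A \emph{system} is a standard probability space $(\Omega, \mu)$ with a measure-preserving Borel action of $\Gamma$ and an equivariant measure-preserving map $\xi$ to the base system. An \emph{extension} of $\Omega$ is a system with an equivariant measure-preserving map to $\Omega$ that respects $\xi$. A system is \emph{good} if $\Gamma_0$ acts ergodically.

\end{definition}

The base system is good because $\Gamma_0$ is dense in $\ZZ_q^\NN$. The inverse limit of a countable chain of good extensions is good: the functions that factor through some stage are dense in $L^2$, and the projection onto the $\Gamma_0$-invariant functions sends each of them to a constant. We discard invariant null sets without comment, which also lets us treat countably many measurable objects as Borel.

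For $\omega \in \Omega$, let $x(\omega) \in 2^\NN$ be obtained by replacing each digit $j$ of $\xi(\omega)$ with the block $1^j0^{q-1-j}$. If $F$ is any $\MOD_q$ function, then $f(\omega) = F(x(\omega))$ satisfies
\begin{equation}
\label{equivariance}
    f(\gamma\omega) = f(\omega) + \sigma(\gamma) \quad \text{for all } \gamma \in \Gamma \text{.}
\end{equation}

\begin{lemma}
\label{no-counting}

On a good system, no measurable $f \colon \Omega \rightarrow \ZZ_q$ satisfies \eqref{equivariance} almost everywhere.

\end{lemma}

\begin{proof}

Such an $f$ would be $\Gamma_0$-invariant and hence almost everywhere constant. This contradicts \eqref{equivariance} when $\sigma(\gamma) = 1$.
\end{proof}

\subsection{Fields}

\begin{definition}

A \emph{field} $W$ over $\Omega$ assigns a countable set $W_\omega$ to each $\omega \in \Omega$, with $W_{\gamma\omega} = W_\omega$ for all $\gamma \in \Gamma$. It comes with an enumeration $W_\omega = \{w_0(\omega), w_1(\omega), \dots\}$ by partial functions, such that all the sets $\{\omega : w_n(\omega) = w_k(\gamma\omega)\}$ are measurable. A \emph{subfield} is a field of subsets $W'_\omega \subseteq W_\omega$ for which the sets $\{\omega : w_n(\omega) \in W'_\omega\}$ are measurable. We call $W$ \emph{diffuse} if it has no subfield consisting of finite nonempty sets.

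\end{definition}

The enumeration need not be constant along orbits. The \emph{total space} $\widetilde{W} = \{(\omega, w) : w \in W_\omega\}$ carries the measure obtained by integrating counting measure against $\mu$. The action $\gamma(\omega, w) = (\gamma\omega, w)$ preserves this measure. We regard a field over $\Omega$ as a field over each extension of $\Omega$.

\begin{definition}

A \emph{field of queries} is a field $V$ with $V_\omega \subseteq 2^\NN$, enumerated by measurable maps $v_n$. A \emph{field of algebras} on $V$ assigns a nonempty closed subalgebra $K_\omega \subseteq D^{V_\omega}$ to each $\omega$, with $K_{\gamma\omega} = K_\omega$. We require that, for all indices $n_1, \dots, n_k$ and all $d_1, \dots, d_k \in D$, the set of $\omega$ for which some $\chi \in K_\omega$ has $\chi(v_{n_i}(\omega)) = d_i$ for every $i$ is measurable.

\end{definition}

\begin{definition}

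A congruence of $K_\omega$ is \emph{open} if it contains the kernel of restriction to some finite $L \subseteq V_\omega$. It is \emph{proper} if it has more than one class.

\end{definition}

\begin{remark}

A clopen subset or open congruence of $K_\omega$ is described by a finite set $L \subseteq V_\omega$ together with a subset or partition of $K_\omega \res L$. Equality, inclusion, and absorption for such objects are decided by a single finite restriction of $K_\omega$. Hence these objects form fields, and the conditions we impose on them below are measurable.

\end{remark}

\section{Proof of the symmetrization lemma}
\label{sec:symmetrization}

In our application, $K_\omega$ will be the set of legal answers to the queries that a circuit makes on the orbit of $\omega$. The following lemma selects one answer for each orbit, in a measurable way, without destroying goodness.

\begin{lemma}[The symmetrization lemma]
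\label{symmetrization}

Let $K$ be a field of algebras over a good system $\Omega$. Over some good extension of $\Omega$, there is a field of algebras $K' \subseteq K$ consisting of singletons.

\end{lemma}

We obtain it by iterating a weaker statement.

\begin{lemma}[The shrinking lemma]
\label{shrinking}

Let $K$ be a field of algebras over a good system $\Omega$, with $|K_\omega| > 1$ almost everywhere. Over some good extension of $\Omega$, there is a field of algebras $K'$ which is properly contained in $K$ almost everywhere.

\end{lemma}

\subsection{Making invariant choices}

We first give two ways of choosing an object for each orbit while keeping the system good. The first applies to finite sets.

\begin{lemma}
\label{coprime}

Let $S$ be a field over a good system $\Omega$, whose sets have a constant finite size not divisible by $q$. Then some $\Gamma$-invariant subset of $\widetilde{S}$, with its normalized measure, is a good extension of $\Omega$.

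\end{lemma}

\begin{proof}

Since $\Gamma_0$ is ergodic on $\Omega$, each $\Gamma_0$-invariant measurable subset of $\widetilde{S}$ meets almost every fiber in the same number of points. Call this number its degree. It follows that $\widetilde{S}$ has finitely many $\Gamma_0$-ergodic components, whose degrees sum to $|S_\omega|$. The group $\Gamma/\Gamma_0 \cong \ZZ_q$ permutes these components and preserves degrees. Each nontrivial orbit contributes a multiple of $q$ to the sum, so some component is $\Gamma$-invariant.
\end{proof}

The second applies to independent random choices indexed by a diffuse field. It is a measurable form of Neumann's lemma, which says that a permutation group without finite orbits can move any finite set off itself.

\begin{lemma}
\label{independent}

Let $W$ be a diffuse field over a good system $\Omega$. Let $(Z_\omega, \lambda_\omega)$ be a measurable family of standard probability spaces that is constant along orbits, and let $\Omega' = \{(\omega, z) : z \in Z_\omega\}$ have the action $\gamma(\omega, z) = (\gamma\omega, z)$ and the measure $\int \lambda_\omega \, d\mu$. Suppose we are given, measurably in $\omega$, increasing $\sigma$-algebras $\mathcal{F}_n(\omega)$ generating that of $Z_\omega$ and finite sets $P_n(\omega) \subseteq W_\omega$. Assume that $\mathcal{F}_n(\omega)$ and $\mathcal{F}_n(\gamma\omega)$ are independent whenever $P_n(\omega) \cap P_n(\gamma\omega) = \emptyset$. Then $\Omega'$ is a good extension of $\Omega$.

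\end{lemma}

\begin{proof}

We first note that $L^2(\widetilde{W})$ has no nonzero $\Gamma_0$-invariant vector $h$. Otherwise, some set $\{|h| > \varepsilon\}$ would have finite positive measure. So would the union of its $q$ translates under $\Gamma/\Gamma_0$, and by ergodicity this union would be a subfield of finite nonempty sets.

Let $\Pi_k$ denote averaging over $H_k \cap \Gamma_0$. On both $L^2(\Omega')$ and $L^2(\widetilde{W})$, these orthogonal projections decrease to the projection $\Pi$ onto the $\Gamma_0$-invariant vectors. Consider a bounded function $g$ on $\Omega'$ such that, for some $n$ and $M$, each $g(\omega, \cdot)$ is $\mathcal{F}_n(\omega)$-measurable, has mean zero, and vanishes if $|P_n(\omega)| > M$. Such functions are dense in the orthogonal complement of $L^2(\Omega)$. Let $h \in L^2(\widetilde{W})$ be the indicator of
\begin{equation*}
    \{(\omega, w) : w \in P_n(\omega) \text{ and } |P_n(\omega)| \leq M\} \text{.}
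\end{equation*}
The independence assumption gives $|\langle g, g \circ \gamma \rangle| \leq \|g\|_\infty^2 \langle h, h \circ \gamma \rangle$ for every $\gamma$. Averaging, we get
\begin{equation*}
    \|\Pi g\|^2 \leq \|\Pi_k g\|^2 \leq \|g\|_\infty^2 \|\Pi_k h\|^2 \longrightarrow 0 \text{.}
\end{equation*}
Hence every $\Gamma_0$-invariant function on $\Omega'$ lies in $L^2(\Omega)$ and is constant.
\end{proof}

Finally, an invariant \emph{random} element of $K_\omega$ exists without any extension, because $\Gamma$ is locally finite.

\begin{lemma}
\label{measure}

For any field of algebras $K$, there is a measurable family of Borel probability measures $\nu_\omega$ on $K_\omega$ such that $\nu_{\gamma\omega} = \nu_\omega$ and the support of $\nu_\omega$ is a subalgebra.

\end{lemma}

\begin{proof}

Choose $s(\omega) \in K_\omega$ measurably, by taking the least possible values at $v_0(\omega), v_1(\omega), \dots$ in turn. Let $\nu^k_\omega$ be the average of the point masses at $s(\gamma\omega)$ for $\gamma \in H_k$. For each cylinder specified by finitely many indices and values, its $\nu^k_\omega$-measure is a function of $\omega$ in the unit ball of $L^\infty(\Omega)$. Pass to a subsequence along which all of these countably many sequences converge weak$^*$.

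The limits are nonnegative and additive, have total mass $1$, and vanish on cylinders that miss $K_\omega$. For each $\gamma$, they also give the same mass to a cylinder whether it is specified at $\omega$ or at $\gamma\omega$. Indeed, each of these conditions is a linear equation or inequality on a fixed measurable subset of $\Omega$, and it holds for all large $k$. So the limits define an invariant family of measures $\nu'_\omega$ on $K_\omega$.

Now enumerate the terms as $t_1, t_2, \dots$, with $t_i$ of arity $k_i$, and put
\begin{equation*}
    \nu_\omega = \sum_{i \geq 1} 2^{-i} (t_i)_* \big((\nu'_\omega)^{\otimes k_i}\big) \text{.}
\end{equation*}
Its support is the closure of the subalgebra generated by the support of $\nu'_\omega$. This is a subalgebra because $c$ is continuous.
\end{proof}

\subsection{Using the shrinking lemma}
\label{sec:using}

We postpone the proof of Lemma~\ref{shrinking} to Section~\ref{sec:shrinking} and first derive the lower bound from it.

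\begin{proof}[Proof of Lemma~\ref{symmetrization}]

Let $L_n(\omega)$ be the set of those $v_i(\omega)$ with $i < n$ that are defined, and put
\begin{equation*}
    \Phi(K) = \sum_{n \in \NN} (2|D|)^{-n} \int \big|K_\omega \res L_n(\omega)\big| \, d\mu \text{.}
\end{equation*}
This number is finite and is unchanged by passing to an extension. A closed subset of $D^{V_\omega}$ is determined by its finite restrictions, so each application of Lemma~\ref{shrinking} strictly decreases $\Phi$.

By ergodicity, either $|K_\omega| = 1$ almost everywhere or Lemma~\ref{shrinking} applies. Apply it repeatedly. At a countable limit stage, take the inverse limit of the systems and the intersection of the algebras. By compactness, the intersection is again a field of algebras, and $\Phi$ does not increase. There is no uncountable strictly decreasing well-ordered sequence of reals, so the process reaches a field of singletons at a countable stage.
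\end{proof}

Now suppose that $c$ is a polymorphism of the template $D$, and fix a gate type $I$ over $D$.

\begin{definition}

A \emph{strategy} over $\Omega$ is a field of queries $V$ together with partial solutions $\chi_\omega \colon V_\omega \rightarrow D$, such that $\chi_{\gamma\omega} = \chi_\omega$ and each map $\omega \mapsto \chi_\omega(v_n(\omega))$ is measurable.

\end{definition}

\begin{lemma}
\label{answering}

Let $(V, \chi)$ be a strategy over a good system $\Omega$, and let $u_0, u_1, \dots \colon \Omega \rightarrow 2^\NN$ be measurable. Over some good extension of $\Omega$, the strategy extends to one whose domain always contains every $u_n(\omega)$.

\end{lemma}

\begin{proof}

Put $V'_\omega = V_\omega \cup \{u_n(\gamma\omega) : n \in \NN,\ \gamma \in \Gamma\}$. Let $K_\omega$ be the set of partial solutions with domain $V'_\omega$ that extend $\chi_\omega$. This set is nonempty, closed, and constant along orbits. It is a subalgebra because $c$ is an idempotent polymorphism, and Remark~\ref{analytic} gives the required measurability. Now apply Lemma~\ref{symmetrization}.
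\end{proof}

\begin{proposition}
\label{adversary}

For every circuit $C$ and partial solution $\chi_0$, there is a partial solution $\chi_1 \supseteq \chi_0$ such that $C^\chi$ is not a $\MOD_q$ function for any solution $\chi \supseteq \chi_1$.

\end{proposition}

\begin{proof}

Rank the gates of $C$ by countable ordinals using well-foundedness. We build a chain of good systems $\Omega_\alpha$, with increasing strategies $(V^\alpha, \chi^\alpha)$, satisfying the following condition. On input $x(\omega)$, every gate of rank less than $\alpha$ has the same value under all solutions extending $\chi^\alpha_\omega$, and this value is measurable in $\omega$.

Start with the base system and the constant strategy $\chi_0$. At stage $\alpha$, the condition tells us that the queries made by the oracle gates of rank $\alpha$ are determined by $\omega$ and are measurable. Apply Lemma~\ref{answering} to these countably many queries to obtain stage $\alpha + 1$. At a limit stage, take the inverse limit of the systems and the union of the strategies, which is a strategy by Remark~\ref{analytic}.

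Once every gate has been treated, we have a good system $\Omega$ with a strategy $(V, \chi)$. The output of $C$ on $x(\omega)$ under any solution extending $\chi_\omega$ is a measurable function $f(\omega) \in \ZZ_q$. By Lemma~\ref{no-counting}, there is some $\gamma \in \Gamma$ such that
\begin{equation}
\label{failure}
    f(\gamma\omega) \neq f(\omega) + \sigma(\gamma)
\end{equation}
for a set of $\omega$ of positive measure. Fix such an $\omega$ and put $\chi_1 = \chi_\omega = \chi_{\gamma\omega}$. Under any solution extending $\chi_1$, the circuit outputs $f(\omega)$ on $x(\omega)$ and $f(\gamma\omega)$ on $x(\gamma\omega)$. So it does not compute a $\MOD_q$ function.
\end{proof}

Together with Remark~\ref{core}, this proves the lower bound in Theorem~\ref{main}: if $D$ has a cyclic polymorphism of arity $q$, then gates over $D$ cannot count modulo $q$.

\subsection{Proof of the shrinking lemma}
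\label{sec:shrinking}

We distinguish three cases. By ergodicity, any measurable property of $K_\omega$ that does not depend on the enumeration holds almost everywhere or almost nowhere, so the cases are exhaustive.
\begin{enumerate}
    \item The field of proper open congruences is not diffuse.
    \item That field is diffuse, and $K_\omega$ has a nonempty proper clopen subalgebra that is $t$-absorbing for some ternary term $t$.
    \item That field is diffuse, and $K_\omega$ has no such subalgebra.
\end{enumerate}

In the first case, there is an invariant finite quotient. We reduce its symmetries to a $q$-group and then average.

\begin{proof}[Proof in case 1]

Take a subfield consisting of finite nonempty sets of proper open congruences, and let $\theta_\omega$ be the intersection of the set attached to $\omega$. The quotient $A_\omega = K_\omega/\theta_\omega$ is constant along orbits and has a constant finite size $N \geq 2$.

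Let $P$ be a Sylow $q$-subgroup of the symmetric group on $\{1, \dots, N\}$. Let $S_\omega$ be the set of cosets $bP$, where $b \colon \{1, \dots, N\} \rightarrow A_\omega$ is a bijection. Its size $N!/|P|$ is not divisible by $q$. Lemma~\ref{coprime} gives a good extension whose points are pairs $(\omega, bP)$, with the second coordinate constant along orbits.

Let $t$ be the term given by Lemma~\ref{symmetric-terms}. The element $t(b(1), \dots, b(N))$ of $A_\omega$ depends only on $bP$. It is a class of $\theta_\omega$, and therefore a nonempty proper clopen subalgebra of $K_\omega$. We take it as $K'_{(\omega, bP)}$.
\end{proof}

In the second case, we order the absorbing subalgebras by their measure, break ties at random, and show that the locally largest ones are compatible.

\begin{proof}[Proof in case 2]

There are only countably many terms, so by ergodicity a single $t$ works almost everywhere. Let $\mathcal{B}_\omega$ be the set of nonempty proper clopen $t$-absorbing subalgebras of $K_\omega$. The field $\mathcal{B}$ is diffuse. Indeed, each $B \in \mathcal{B}_\omega$ determines the largest congruence for which $B$ is a union of classes, and this congruence is open and proper. So a subfield of finite nonempty sets in $\mathcal{B}$ would put us in case 1.

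Let $\nu_\omega$ be given by Lemma~\ref{measure}. If its support is a proper subset of $K_\omega$, we take the support as $K'_\omega$ and are done. So assume that $\nu_\omega$ has full support.

Extend $\Omega$ by choosing independent uniform labels $u(B) \in [0,1]$ for all $B \in \mathcal{B}_\omega$. This extension is good by Lemma~\ref{independent}, where $P_n(\omega)$ consists of the first $n$ enumerated members of $\mathcal{B}_\omega$ and $\mathcal{F}_n(\omega)$ is generated by their labels. Almost surely, the labels are distinct. Write $B \prec B'$ if $(\nu_\omega(B), u(B))$ lexicographically precedes $(\nu_\omega(B'), u(B'))$. This is a linear order that is constant along orbits. Since $\nu_\omega$ has full support, $B \subsetneq B'$ implies $B \prec B'$.

For a finite set $L \subseteq V_\omega$, say that $B \in \mathcal{B}_\omega$ \emph{lives on $L$} if membership in $B$ depends only on the restriction to $L$. Only finitely many members of $\mathcal{B}_\omega$ live on $L$. If there is at least one, let $B_L$ be the $\prec$-largest.

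We claim that any two sets $B_L$ and $B_M$ intersect. Suppose that they are disjoint, and put
\begin{equation*}
    B' = \{\chi \in K_\omega : \chi \res M \in B_L \res M\} \text{.}
\end{equation*}
This is the preimage of an image of $B_L$, so it is a $t$-absorbing subalgebra. It contains $B_L$, and it is disjoint from $B_M$ because $B_M$ lives on $M$. Hence $B'$ is a member of $\mathcal{B}_\omega$ that lives on $M$ and differs from $B_M$. It follows that $B_L \preceq B' \prec B_M$. The same argument with the roles reversed gives $B_M \prec B_L$, a contradiction.

Next, any finitely many of the sets $B_L$ intersect. Suppose inductively that we have $n \geq 3$ of them, say $B_1, \dots, B_n$, and that any $n-1$ intersect. For $i = 1,2,3$, choose $a_i \in \bigcap_{j \neq i} B_j$. Each $B_j$ contains at least two of $a_1, a_2, a_3$, so it contains $t(a_1, a_2, a_3)$.

By compactness, $K'_{(\omega, u)} = \bigcap_L B_L$ is nonempty. It is a proper closed subalgebra of $K_\omega$, and it is constant along orbits because its definition does not involve any enumeration. It is measurable because a cylinder meets it exactly when the cylinder meets every finite subintersection.
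\end{proof}

In the last case, the absorption theorem makes unrelated quotients independent, so we can choose a random point in all the simple quotients at once.

\begin{proof}[Proof in case 3]

No quotient of $K_\omega$ by an open congruence has a nonempty proper $t$-absorbing subalgebra, for any $t$, since its preimage would be one in $K_\omega$. Suppose that $\alpha$ and $\beta$ are open congruences whose join is not proper. This says precisely that the image of $K_\omega$ in $K_\omega/\alpha \times K_\omega/\beta$ is connected as a bipartite graph. So Theorem~\ref{absorption} gives
\begin{equation}
\label{product}
    K_\omega/(\alpha \cap \beta) \cong K_\omega/\alpha \times K_\omega/\beta
\end{equation}
via the natural map.

Let $\Theta_\omega$ be the set of maximal proper open congruences. An open congruence is contained in only finitely many congruences, all of them open, so every proper one is contained in a member of $\Theta_\omega$. Since $|K_\omega| > 1$, the set $\Theta_\omega$ is nonempty. The field $\Theta$ is diffuse because we are not in case 1.

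For finite $T \subseteq \Theta_\omega$, write $K_T = K_\omega / \bigcap T$. Consider the projection $K_{T \cup \{\theta\}} \rightarrow K_T$, where $\theta \in \Theta_\omega$. If $\theta$ contains $\bigcap T$, it is a bijection. Otherwise, the join of $\theta$ and $\bigcap T$ is not proper by maximality, and \eqref{product} shows that it is the projection from a product. In both cases, its fibers all have the same size. Hence the uniform measures on the finite sets $K_T$ are consistent. They define a probability measure $\lambda_\omega$ on the inverse limit $Z_\omega$ of the $K_T$, and $(Z_\omega, \lambda_\omega)$ is constant along orbits.

We apply Lemma~\ref{independent} with $W = \Theta$. Let $T_n(\omega)$ consist of the first $n$ enumerated members of $\Theta_\omega$. Let $\mathcal{F}_n(\omega)$ be generated by the projection to $K_{T_n(\omega)}$, and let $P_n(\omega)$ be the finite set of all $\theta \in \Theta_\omega$ containing $\bigcap T_n(\omega)$. If $P_n(\omega)$ and $P_n(\gamma\omega)$ are disjoint, then the join of $\bigcap T_n(\omega)$ and $\bigcap T_n(\gamma\omega)$ is not proper. By \eqref{product}, the uniform measure on $K_{T_n(\omega) \cup T_n(\gamma\omega)}$ is then a product measure, which is the required independence. So the pairs $(\omega, z)$ with $z \in Z_\omega$ form a good extension.

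Let $K'_{(\omega, z)}$ be the set of elements of $K_\omega$ that map to $z$. It is an intersection of congruence classes, so it is a closed subalgebra. It is nonempty and measurable by compactness, and it is a proper subset of $K_\omega$ because $\Theta_\omega \neq \emptyset$. This completes the proof of Lemma~\ref{shrinking}.
\end{proof}

\section{Consequences of the symmetrization lemma}
\label{sec:consequences}

\subsection{One gate against all circuits}

Proposition~\ref{adversary} defeats one circuit at a time. There are only continuum many circuits up to isomorphism, so it is natural to diagonalize.

\begin{corollary}
\label{ch}

Assume the continuum hypothesis. Every gate type over $D$ has a solution $\chi$ such that, for each prime $q$ for which $D$ has a cyclic polymorphism of arity $q$, no circuit with $\chi$-gates computes a $\MOD_q$ function.

\end{corollary}

\begin{proof}

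Pass to the template $D'$ of Remark~\ref{core}, which does not depend on $q$. List the relevant pairs $(C, q)$ in order type $\aleph_1$, and use Proposition~\ref{adversary} to build an increasing chain of partial solutions that defeats each pair in turn. By compactness, the union of the chain extends to a solution.
\end{proof}

For counting gates, the continuum hypothesis is not needed. By a \emph{class}, we mean a set of all strings that differ from a given string in finitely many places. A $\MOD_m$ function can be chosen independently on each class.

\begin{proof}[Proof of Theorem~\ref{counting}]

We list the pairs $(C, q)$ with $q \nmid m$ in order type $2^{\aleph_0}$ and define $\chi$ on countably many new classes at each step. So suppose that $\chi$ has been defined on a union $U$ of fewer than $2^{\aleph_0}$ classes, and let $\chi^*$ be a $\MOD_m$ function extending it. It suffices to find a partial solution that is compatible with $\chi^* \res U$ and defeats $(C,q)$ in the sense of Proposition~\ref{adversary}. We use the polymorphism from Remark~\ref{examples}.

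Call a class \emph{heavy} for a field of queries $V$ if it meets $V_\omega$ for a set of $\omega$ of positive measure, and \emph{light} otherwise. Only countably many classes are heavy. We repeat the construction of Proposition~\ref{adversary}, starting from the empty strategy and ensuring that $\chi_\omega$ agrees with $\chi^*$ on all heavy classes.

To do so, in Lemma~\ref{answering} we add to the definition of $K_\omega$ the requirement of agreeing with $\chi^*$ on the classes that are heavy for $V'$. Each such class either was already heavy for $V$ or almost surely misses $V_\omega$. So $K_\omega$ remains nonempty, and it is still a field of algebras. The agreement persists at limit stages, because a class that is heavy for a countable increasing union is heavy from some stage on.

We obtain a strategy $(V, \chi)$ and a set $B$ of positive measure on which \eqref{failure} holds. Consider the pairs $(\omega, \omega')$ for which $V_\omega$ and $V_{\omega'}$ meet a common light class. Each $V_\omega$ is countable, so these pairs form a null set by Fubini's theorem. Mycielski's theorem \cite{mycielski} states that, given a null set of pairs in a nonatomic standard probability space, there is a set of $2^{\aleph_0}$ points in which no two distinct points form such a pair. Apply it inside $B$. Each light class meets $V_\omega$ for at most one of the resulting points $\omega$. So for one of these points, $V_\omega$ misses every light class contained in $U$. For this point, $\chi_\omega$ is the partial solution we need.
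\end{proof}

\subsection{The CSP dichotomy}

\begin{proof}[Proof of Corollary~\ref{dichotomy}]

Barto and Kozik \cite{bartokozik} proved that a template either has no cyclic polymorphism or has one of every prime arity $q > |D|$. In the first case, $\CSP(D)$ is $\mathsf{NP}$-complete \cite{bjk, bartokozik}. In the second case, $\CSP(D)$ is in $\mathsf{P}$ by the theorem of Bulatov \cite{bulatov} and Zhuk \cite{zhuk2020}. Now apply Theorem~\ref{main}, whose remaining direction is proved in Section~\ref{sec:converse}.
\end{proof}

\subsection{Counting without choice}

The lower bound extends from circuits to all constructions available in $\mathsf{ZF} + \mathsf{DC}$. We use the method of balanced extensions of the Solovay model, due to Larson and Zapletal \cite{larsonzapletal}.

\begin{theorem}
\label{choiceless}

Suppose there is an inaccessible cardinal $\kappa$. For every $m \geq 2$, there is a model of $\mathsf{ZF} + \mathsf{DC}$ that has a $\MOD_m$ function but has no $\MOD_q$ function for any prime $q \nmid m$.

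\end{theorem}

\begin{proof}

Let $\mathcal{W}$ be the symmetric Solovay model derived from $\kappa$. Call an extension of the ground model \emph{small} if it is obtained inside $\mathcal{W}$ by a forcing of size less than $\kappa$. We use the following standard facts. Every element of $\mathcal{W}$ is definable from parameters in a small extension. If $N$ is small, then its reals are countable in $\mathcal{W}$, generic filters over $N$ for its posets of size less than $\kappa$ exist in $\mathcal{W}$, and the truth in $\mathcal{W}$ of a formula with parameters in $N$ is uniformly definable in $N$.

Force over $\mathcal{W}$ with the partial $\MOD_m$ functions defined on countably many classes. This forcing is $\sigma$-closed, so it preserves $\mathsf{DC}$ and adds no reals. It adds a $\MOD_m$ function. Suppose that a condition $p$ forces $\tau$ to be a $\MOD_q$ function. Choose a small extension $M$ that satisfies the continuum hypothesis and contains both an enumeration of $p$ and the parameters defining $\tau$.

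First, suppose that $N \supseteq M$ is small and that $\chi \in N$ is a $\MOD_m$ function in the sense of $N$, extending $p$. Then the condition $\chi$ decides $\tau(x)$ for every $x \in N$. Otherwise, we could find two extensions of $\chi$ forcing different values and lying in mutually generic small extensions of $N$. A class that meets both of these models belongs to $N$. So the two conditions would be compatible, which is absurd.

Now work in $M$. Starting from the constant strategy $p$, use Lemma~\ref{answering} to build a chain of good systems $\Omega_\alpha$ and strategies $(V^\alpha, \chi^\alpha)$ for $\alpha < \aleph_1$. By the continuum hypothesis, we can arrange that every Borel map $\Omega_\alpha \rightarrow 2^\NN$ takes its values in $V^\beta$ almost everywhere for some $\beta \geq \alpha$. The union $\mathbb{B}$ of the measure algebras of the $\Omega_\alpha$ is a measure algebra. The group $\Gamma$ acts on it, and only $0$ and $1$ are fixed by $\Gamma_0$. Every real added by $\mathbb{B}$ is the value of a Borel map on some $\Omega_\alpha$ at the generic point. Hence the strategies combine into a $\Gamma$-invariant name for a $\MOD_m$ function $\chi \supseteq p$ defined on all reals of the extension.

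For a filter $G \subseteq \mathbb{B}$ in $\mathcal{W}$ that is generic over $M$, let $x_G$ be the value of $x(\omega)$ at the generic point. Let $f(G)$ be the value that $\chi$ forces for $\tau(x_G)$. It is uniformly definable in $M[G]$, so it is given by a $\mathbb{B}$-name $\dot{f}$. The filter $\gamma G$ yields the same model and the same $\chi$. Since $p$ forces $\tau$ to be a $\MOD_q$ function, we have $f(\gamma G) = f(G) + \sigma(\gamma)$. Thus the Boolean values of the statements $\dot{f} = j$ form a partition of unity whose members are fixed by $\Gamma_0$ and permuted cyclically by $\Gamma$. This is impossible.
\end{proof}

\section{Sharpness of the lower bound}
\label{sec:sharpness}

\subsection{Counting without a cyclic polymorphism}
\label{sec:converse}

We now finish the proof of Theorem~\ref{main}. When the lower bound does not apply, a single finite layer of oracle gates suffices to count.

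\begin{proposition}

If $D$ has no cyclic polymorphism of prime arity $q$, then gates over $D$ can count modulo $q$.

\end{proposition}

\begin{proof}

For $a \in D^{\ZZ_q}$, define the rotation $Sa$ by $(Sa)_j = a_{j+1}$. Take as variables the pairs $(x, a) \in 2^\NN \times D^{\ZZ_q}$, and write $f_x(a) = \chi(x, a)$. Impose the constraints that each $f_x$ is a polymorphism, and that $f_y = f_x \circ S$ whenever $y$ arises from $x$ by changing one $0$ to $1$. This is a Borel instance over $D$. It has the solution $\chi(x,a) = a_{F(x)}$, where $F$ is any $\MOD_q$ function.

Since $q$ is prime and no polymorphism of arity $q$ is cyclic, all orbits of the map $f \mapsto f \circ S$ on these polymorphisms have size $q$. So there is a function $\varphi$ from these polymorphisms to $\ZZ_q$ with $\varphi(f \circ S) = \varphi(f) + 1$. For every solution, $x \mapsto \varphi(f_x)$ is a $\MOD_q$ function, and it is computed with finitely many queries.
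\end{proof}

\subsection{Group gates}

In finite complexity, counting gates are the cyclic case of gates that multiply elements of a finite group. We can classify the infinite versions of these gates completely.

\begin{definition}

Let $G$ be a finite group. A \emph{$G$-product function} is a map $\pi \colon G^\NN \rightarrow G$ such that
\begin{equation*}
    \pi(y) = (y_0 \cdots y_{n-1})(x_0 \cdots x_{n-1})^{-1}\pi(x)
\end{equation*}
whenever $x_i = y_i$ for all $i \geq n$. We say that \emph{$G$-gates simulate $H$-gates} if there is a circuit $C$ such that $C^\pi$ is an $H$-product function for every $G$-product function $\pi$.

\end{definition}

By unary coding, $\ZZ_m$-product functions and $\MOD_m$ functions are interchangeable.

\begin{theorem}
\label{groups}

For finite groups $G$ and $H$, the $G$-gates simulate the $H$-gates if and only if every prime dividing $|H|$ divides $|G|$.

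\end{theorem}

\begin{proof}

First, $G$-gates simulate $\ZZ_p$-gates for each prime $p$ dividing $|G|$. Choose $g$ of order $p$ and representatives for the right cosets of $\langle g \rangle$. For $x \in 2^\NN$, write $\pi(g^{x_0}, g^{x_1}, \dots) = g^kr$ with $r$ a representative. Then $x \mapsto k$ is a $\MOD_p$ function.

Next, suppose that the prime $q$ does not divide $|G|$. The $G$-product functions are the solutions of a gate type over $G$ with the relations $b = ga$, for $g \in G$. The group $G$ acts by left multiplication on the rotation classes of $q$-tuples from $G$. This action is free: if $g$ sends a tuple to one of its rotations, then $g^q = 1$ and so $g = 1$. Hence there is an equivariant map from these classes to $G$, which is a cyclic polymorphism. By Theorem~\ref{main}, $G$-gates cannot count modulo $q$. With the first paragraph applied to $H$, this proves the forward direction.

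For the converse, it suffices to compute an $H$-product function from $\ZZ_p$-product functions $\chi_p$, where $p$ ranges over the primes dividing $|H|$. For $x \in H^\NN$, put
\begin{equation*}
    T_x = \{t \in H^\NN : t_n = x_nt_{n+1} \text{ for all } n\} \text{.}
\end{equation*}
Right multiplication by $H$ acts freely and transitively on $T_x$. If $x$ and $y$ agree from position $n$ on, then each $t \in T_x$ agrees from position $n$ on with a unique $t' \in T_y$, and $t'_0 = (y_0 \cdots y_{n-1})(x_0 \cdots x_{n-1})^{-1}t_0$. So it is enough to select some $t \in T_x$ by a rule that ignores finite changes to $t$, and then to output $t_0$.

For each $g \in H$ of prime order $p$, fix representatives for the left cosets of $\langle g \rangle$. Given $t \in H^\NN$, write $t_n = r_ng^{k_n}$ with $r_n$ a representative and $k_n \in \ZZ_p$, and define
\begin{equation*}
    \varphi_g(t) = k_0 - \chi_p(k_0 - k_1,\ k_1 - k_2,\ \dots) \text{.}
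\end{equation*}
By telescoping, $\varphi_g(t)$ is unaffected by finite changes to $t$. We also have $\varphi_g(tg) = \varphi_g(t) + 1$.

Let $\Psi(t)$ be the finite table of all the values $\varphi_g(th)$, for $g$ of prime order and $h \in H$. We claim that $\Psi$ is injective on $T_x$. If $\Psi(t) = \Psi(ta)$ with $a \neq 1$, then taking $h = a^j$ for successive $j$ gives $\varphi_g(ta^j) = \varphi_g(t)$ for all $g$ and $j$. But some power $g = a^j$ has prime order, and this contradicts $\varphi_g(tg) = \varphi_g(t) + 1$. We select the $t \in T_x$ whose table is lexicographically least.
\end{proof}

\subsection{Limitations}

We do not obtain any new lower bound for finite circuits, and Theorem~\ref{groups} shows where the analogy must be treated with care. It implies that $\MOD_{30}$ gates compute infinite products in $A_5$. By Barrington's theorem \cite{barrington}, the finite version of this statement would put all of $\mathsf{NC}^1$ in $\AC[30]$. So the infinite model separates the primes, as finite circuits are conjectured to do, but it does not separate solvable groups from nonsolvable ones.

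The choice of $\chi$ in Theorem~\ref{counting} also matters. Let $\mathcal{U}$ be a nonprincipal ultrafilter on $\NN$, and let $\chi(x)$ be the limit along $\mathcal{U}$ of the partial sums of $x$ modulo $2$. This is a parity function. Applying it to the sequence of consecutive differences of a string decides membership in $\mathcal{U}$, and so circuits with $\chi$-gates can count modulo every prime. Thus some counting gates are weak and others are not. For general gate types, we have only produced a weak gate under an additional hypothesis.

\begin{question}

Does Corollary~\ref{ch} hold without the continuum hypothesis?

\end{question}

\end{document}
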